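\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{warmup}[theorem]{The Warm-Up Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\REG}{\mathrm{REG}}
\newcommand{\GCH}{\textsc{gch}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\rest}{\upharpoonright}
\newcommand{\of}{\subseteq}

\title{Diamond (on the regulars) can fail on exactly the nowhere subtle classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the \GCH, a class of Mahlo cardinals can be made the class of those Mahlo $\kappa$ at which $\Diamond_\kappa(\REG)$ fails, with all subtle sets preserved, if and only if it is nowhere subtle. The forcing preserves strong unfoldability relative to every ground model predicate that codes the class. This locates the boundary that D\v zamonja and Hamkins left between the strongly unfoldable and the subtle cardinals.
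\end{abstract}

\section{Introduction}

A \emph{list} on a set $E$ of ordinals is a sequence $\vec A=\langle A_\alpha\mid\alpha\in E\rangle$ with $A_\alpha\of\alpha$. A \emph{counterexample} to $\vec A$ at a regular cardinal $\kappa$ is a pair $(X,C)$, where $X\of\kappa$, the set $C$ is club in $\kappa$, and $X\cap\alpha\neq A_\alpha$ for all $\alpha\in C\cap E$. The principle $\Diamond_\kappa(E)$ says that some list on $E\cap\kappa$ has no counterexample at $\kappa$. Our subject is the case $E=\REG$, the class of regular cardinals.

Jensen and Kunen \cite{JK} proved that $\Diamond_\kappa(\REG)$ holds at every subtle cardinal. It can fail at smaller large cardinals: at a weakly compact cardinal by unpublished work of Woodin, at a $\Pi^m_n$-indescribable cardinal by Hauser \cite{Ha}, and at a strongly unfoldable cardinal by D\v zamonja and Hamkins \cite{DH}. The last paper leaves open the exact point between strong unfoldability and subtlety at which the principle becomes unavoidable. That interval is now known to contain a long hierarchy, including the $C^{(n)}$-strongly unfoldable cardinals of Bagaria and L\"ucke \cite{BL}. L\"ucke \cite{L1} has also shown that a strongly unfoldable $\kappa$ satisfies $\Diamond_\kappa(\REG)$ whenever all subsets of $\kappa$ are ordinal definable from one of them.

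We determine the boundary here. A set $E\of\delta$ is \emph{subtle in $\delta$} if for every list on $E$ and every club $C\of\delta$ there are $\alpha<\beta$ in $E\cap C$ with $A_\alpha=A_\beta\cap\alpha$. We call such $\alpha,\beta$ a \emph{coherent pair}. Here $\delta$ is regular and uncountable, and it is a subtle cardinal if it is subtle in itself. Call a class $S$ \emph{nowhere subtle} if it contains no subtle cardinal and there is no $\delta$ in which $S\cap\delta$ is subtle. The $A$-shrewd cardinals mentioned below, defined in Section \ref{sec:cardinals}, are the strongly unfoldable cardinals relativized to a predicate $A$.

\begin{main}
Assume the \GCH, and let $S$ be a class of Mahlo cardinals. The following are equivalent.
\begin{enumerate}
\item $S$ is nowhere subtle.
\item In some cofinality preserving extension in which all subtle sets stay subtle, $\Diamond_\kappa(\REG)$ fails at every $\kappa\in S$.
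\item There is a class forcing extension preserving cofinalities, the \GCH, Mahlo cardinals, measurable cardinals and subtle sets, in which a Mahlo cardinal $\kappa$ satisfies $\Diamond_\kappa(\REG)$ if and only if $\kappa\notin S$.
\end{enumerate}
Moreover, for every ground model class $A$, the extension in (3) preserves the $A$-shrewdness of every $(A,S)$-shrewd cardinal.
\end{main}

For a single cardinal this has the following meaning (Corollary \ref{cor:single}). However strong the predicate $A$, an $A$-shrewd cardinal can lose $\Diamond_\kappa(\REG)$ while keeping its $A$-shrewdness and leaving all subtle sets subtle, exactly when it is not itself subtle. For the universe as a whole, $\Diamond_\kappa(\REG)$ can fail everywhere while there are $C^{(n)}$-strongly unfoldable cardinals for all $n$ (Corollary \ref{cor:ord}).

The necessity of condition (1) is easy and essentially known. It comes from the Jensen--Kunen argument; compare \cite[Proposition 3.7]{RYY}.

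\begin{observation}\label{obs:easy}
The class of regular uncountable $\kappa$ at which $\Diamond_\kappa(\REG)$ fails is nowhere subtle.
\end{observation}

\begin{proof}
Call the class $F$. It contains no subtle cardinal by \cite{JK}. Fix $\delta$. By recursion on $\kappa\in F\cap\delta$, choose a counterexample $(A_\kappa,C_\kappa)$ at $\kappa$ to $\langle A_\alpha\mid\alpha\in F\cap\kappa\rangle$. Code each pair by one subset of $\kappa$, using the even and odd ordinals. If $F\cap\delta$ were subtle, there would be $\alpha<\kappa$ in it with $A_\alpha=A_\kappa\cap\alpha$ and $C_\alpha=C_\kappa\cap\alpha$. The second equation puts $\alpha$ in $C_\kappa$, and then the first contradicts the choice of $A_\kappa$.
\end{proof}

The work lies in the converse. We use the idea, found in \cite{Ha} and \cite{DH}, of killing every list $\kappa^+$ many times so that an unsuitable coordinate can be traded for another. What we add is a canonical form of this forcing, which is definable, homogeneous, and universal for its own small fragments. These features let us run it along an arbitrary class and reflect arbitrary statements through it.

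We should say plainly what is not proved. We do not obtain a failure of the full principle $\Diamond_\kappa$ at a strongly unfoldable cardinal. Our forcing cannot give one, since it works over $L$, whereas Jensen showed that the failure of $\Diamond_\kappa$ at a Mahlo cardinal implies that $0^\sharp$ exists. See \cite{Z} and \cite{BZ} for that problem.

\section{Subtle and Shrewd Cardinals}\label{sec:cardinals}

Classes may be taken to be definable, or to be those of G\"odel--Bernays set theory. We need the following facts from Baumgartner \cite{B}. A subtle cardinal $\delta$ is Mahlo. Its non-subtle subsets form a normal ideal, which contains the set of non-inaccessible ordinals below $\delta$. Every set in a normal measure on $\delta$ is subtle. If $E$ is a subtle set of inaccessibles, then by coding we may apply its subtlety to sequences of sets $Y_\alpha\of V_\alpha$, obtaining $\alpha<\beta$ with $Y_\alpha=Y_\beta\cap V_\alpha$.

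The next notion goes back to Rathjen \cite{R}.

\begin{definition}
Let $A$ be a class. A cardinal $\kappa$ is \emph{$A$-shrewd} if whenever $X\of V_\kappa$, $\gamma>\kappa$ and $\langle V_\gamma,\in,A\rangle\models\varphi(\kappa,X)$, there are $\alpha<\beta<\kappa$ such that $\langle V_\beta,\in,A\rangle\models\varphi(\alpha,X\cap V_\alpha)$. With two predicates we write \emph{$(A,S)$-shrewd}, and with none, \emph{shrewd}.
\end{definition}

L\"ucke \cite{L1} proved that the shrewd cardinals are exactly the strongly unfoldable ones. In particular they are Mahlo. Let $C^{(n)}$ be the class of $\gamma$ with $V_\gamma\prec_{\Sigma_n}V$. By \cite{BL}, for $n\geq 1$ a cardinal is $C^{(n)}$-strongly unfoldable if and only if it satisfies the definition of shrewdness with $\gamma$ and $\beta$ both required to lie in $C^{(n)}$. Two consequences are immediate. A cardinal that is $A$-shrewd for $A=C^{(n)}$ is $C^{(n)}$-strongly unfoldable. Conversely, if $A$ is definable without parameters, then for large enough $m$ every $C^{(m)}$-strongly unfoldable cardinal is $A$-shrewd.

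The restriction to ground model predicates in the Main Theorem cannot be dropped, because a predicate for a well-ordering already gives diamond. This is the least counterexample argument of \cite[Observation 1]{DH}, in the spirit of \cite{L1}.

\begin{theorem}
If $\lhd$ well-orders $V_{\kappa+1}$ and $\kappa$ is $\lhd$-shrewd, then $\Diamond_\kappa(\REG)$ holds.
\end{theorem}

\begin{proof}
By recursion on regular $\alpha\leq\kappa$, let $(A_\alpha,C_\alpha)$ be the counterexample at $\alpha$ to the earlier part of the list whose code is $\lhd$-least. Let $A_\alpha=\emptyset$ if there is none. Suppose there is one at $\kappa$. The structure $\langle V_{\kappa+\omega},\in,\lhd\rangle$ sees that there is no largest ordinal, that $\kappa$ is inaccessible, and that $(A_\kappa,C_\kappa)$ is the least counterexample. Reflecting this gives an inaccessible $\alpha<\kappa$ with $A_\alpha=A_\kappa\cap\alpha$ and $C_\alpha=C_\kappa\cap\alpha$. Then $\alpha\in C_\kappa$, a contradiction.
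\end{proof}

The following lemma will turn the Main Theorem into a statement about one cardinal.

\begin{lemma}\label{lem:thin}
If $\kappa$ is $A$-shrewd and not subtle, then there is a nowhere subtle set $S$ of Mahlo cardinals such that $\kappa\in S$ and $\kappa$ is $(A,S)$-shrewd.
\end{lemma}

\begin{proof}
Fix a list on $\kappa$ and a club $C_0$ containing no coherent pair. Since $\kappa$ is inaccessible, there is $f:\kappa\to\kappa$ with the following property. If $Y\of V_\alpha$ and $\langle V_\beta,\in,A\rangle\models\varphi(\alpha,Y)$ for some $\beta\in(\alpha,\kappa)$, then this holds for some $\beta\in(\alpha,f(\alpha))$. Let $C$ be the club of limit points of $C_0$ below $\kappa$ that are closed under $f$. Let $S$ be the set of Mahlo cardinals in $C\cup\{\kappa\}$. Restrictions of the fixed list show that $S$ is nowhere subtle.

Suppose $\langle V_\gamma,\in,A,S\rangle\models\varphi(\kappa,X)$. Since $S=(S\cap\kappa)\cup\{\kappa\}$, this is a statement in $\langle V_\gamma,\in,A\rangle$ about $\kappa$, $X$ and $S\cap\kappa$. Add to it that $\kappa$ is Mahlo and that $C$ is unbounded in $\kappa$, and reflect to $\alpha<\beta<f(\alpha)$. Then $\alpha\in S$, and $C$ has no point in $(\alpha,\beta)$. Thus $S\cap\beta=(S\cap\alpha)\cup\{\alpha\}$, and so $\langle V_\beta,\in,A,S\rangle\models\varphi(\alpha,X\cap V_\alpha)$.
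\end{proof}

\section{Warming Up with Just One Cardinal}

Throughout this section $\kappa$ is inaccessible and $2^\kappa=\kappa^+$.

A \emph{sequence name} over a poset is a set of triples $(q,\beta,x)$ with $\beta<\kappa$ and $x\in V_\kappa$ such that, for each $\beta<\kappa$, the triples with middle entry $\beta$ describe a function $q\mapsto x$ on a maximal antichain. It names a $\kappa$-sequence in the obvious way. It is a \emph{list name} if $x\of\beta$ in every triple.

Let $I$ be a set with a strict prewellordering $\prec$ and rank function $\rk$, and put $I_{<\nu}=\{i\in I\mid\rk(i)<\nu\}$. A \emph{precondition} is a function $p$ with $\dom p\of I$ and $|\dom p|<\kappa$, whose values are pairs $(s,c)$, where $c$ is a nonempty closed bounded subset of $\kappa$ and $s\of\max c$. We write $p'\leq p$ if $\dom p'\supseteq\dom p$ and, whenever $p(i)=(s,c)$ and $p'(i)=(s',c')$, we have $c'\cap(\max c+1)=c$ and $s'\cap\max c=s$.

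\begin{definition}
Let $T=\langle I,\prec,\langle\dot A_i\mid i\in I\rangle\rangle$, where each $\dot A_i$ is a set of triples $(q,\beta,a)$ with $q$ a precondition. The poset $\KK(T)$ consists of the preconditions $p$ that satisfy the following requirement.
\begin{quote}
$(*)$ If $p(i)=(s,c)$ and $\beta\in c$ is inaccessible, then there is $(q,\beta,a)\in\dot A_i$ with $p\leq q$ and $a\neq s\cap\beta$.
\end{quote}
For $J\of I$, let $\KK(J)$ consist of the conditions with domain contained in $J$. We call $T$ a \emph{$\kappa$-template} if each $\dot A_i$ is a list name over $\KK(I_{<\rk(i)})$. A set $J\of I$ is \emph{closed} if $\dom q\of J$ whenever $i\in J$ and $q$ occurs in $\dot A_i$.
\end{definition}

A generic filter adds at each coordinate $i$ a pair $(X_i,C_i)$, the union of the pairs $p(i)$ that appear in it.

\begin{lemma}\label{lem:basic}
Let $T$ be a $\kappa$-template.
\begin{enumerate}
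\item If $J$ is closed, then $\KK(J)$ is a complete suborder of $\KK(T)$, and $J$ carries a template.
\item For $\gamma<\kappa$, let $D_\gamma$ be the set of conditions with $\max c>\gamma$ at every coordinate in their domain. Then $D_\gamma$ is dense and ${\leq}\gamma$-closed, and a lower bound can be found whose domain is the union of the given domains.
\item $\KK(T)$ is $\kappa^+$-c.c. Every subset of $I$ of size at most $\kappa$ lies in a closed set of size at most $\kappa$.
\item Each $C_i$ is forced to be club, and $X_i\cap\beta$ is forced to differ from the $\beta^{\text{th}}$ term of $\dot A_i$ for every inaccessible $\beta\in C_i$.
\item If $J$ is closed, $i\notin J$ and $\dot a$ is a $\KK(J)$-name for a subset of $\kappa$, then $X_i\neq\dot a$ is forced.
\end{enumerate}
\end{lemma}

\begin{proof}
An instance of $(*)$ that holds for $p$ holds for every precondition below $p$. So when we extend a condition, only newly added inaccessible points need checking.

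For (1), closure of $J$ makes $p\rest J$ a condition whenever $p$ is. If $r\leq p\rest J$ in $\KK(J)$, then $r\cup(p\rest(I\setminus J))$ is a condition below both $r$ and $p$. This gives completeness. It also shows that the antichains in $\dot A_i$, for $i\in J$, remain maximal among the conditions supported in $J\cap I_{<\rk(i)}$.

For (2), we get density by placing a large successor ordinal on top of each $c$. Given a descending sequence in $D_\gamma$ of length at most $\gamma$, take coordinatewise unions and add the missing suprema. Such a supremum exceeds $\gamma$ and has cofinality at most $\gamma$, so it is not inaccessible.

For (3), two conditions that agree on their common domain have their union as a common extension. Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma gives the chain condition. Hence each $\dot A_i$ has size at most $\kappa$, and we can close off a set in $\omega$ steps.

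Statement (4) follows from $(*)$ and an easy density argument. For (5), take $p$ with $p(i)=(s,c)$, and let $\xi=\max c$. Strengthen $p\rest J$ within $\KK(J)$ to decide whether $\xi\in\dot a$. Then add $\xi+1$ to $c$ and make the opposite decision about $\xi\in X_i$.
\end{proof}

Define the \emph{universal template} $U_\kappa$ by recursion on rank $\nu<\kappa^+$. Its indices of rank $\nu$ are all triples $(\nu,\dot A,\zeta)$, where $\zeta<\kappa^+$ and $\dot A$ is a list name over the conditions supported in lower ranks. The name attached to this index is $\dot A$. Let $\KK_\kappa=\KK(U_\kappa)$. This poset has size $\kappa^+$, and it is definable from $\kappa$ alone.

A map on indices acts on conditions and names by relabeling. An \emph{embedding} of a template $T$ of size at most $\kappa$ is an injection $e$ from its indices to those of $U_\kappa$ of the form
$$e(i)=(\rk(i),e(\dot A_i),\zeta_i).$$

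\begin{lemma}\label{lem:univ}
Let $T$ be a $\kappa$-template of size at most $\kappa$.
\begin{enumerate}
\item An embedding of $T$ may be built by recursion on rank, with any choice of the $\zeta_i$ that keeps it injective. Every embedding maps $\KK(T)$ isomorphically onto a complete suborder of $\KK_\kappa$.
\item If $e$ and $e'$ are embeddings of $T$, then $e'=\pi\circ e$ for some automorphism $\pi$ of $U_\kappa$, and hence of $\KK_\kappa$.
\item $\KK_\kappa$ is weakly homogeneous.
\item $\KK_\kappa$ forces $\neg\Diamond_\kappa(\REG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose $e$ is defined below rank $\nu$. Its range is closed, and $e$ is an isomorphism of the associated posets. By Lemma \ref{lem:basic}(1), if $i$ has rank $\nu$ then $e(\dot A_i)$ is a list name over the part of $\KK_\kappa$ below rank $\nu$. So $(\nu,e(\dot A_i),\zeta)$ is an index of $U_\kappa$ for every $\zeta<\kappa^+$.

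For (2), define $\pi(\nu,\dot A,\zeta)=(\nu,\pi(\dot A),\sigma_{\nu,\dot A}(\zeta))$ by recursion on $\nu$, where each $\sigma_{\nu,\dot A}$ is a permutation of $\kappa^+$. Inductively $\pi(e(\dot A_i))=e'(\dot A_i)$. The demand $\pi\circ e=e'$ therefore prescribes $\sigma_{\nu,\dot A}$ injectively on at most $\kappa$ points, and such a prescription extends to a permutation.

For (3), given $p$ and $q$, enlarge $\dom p$ to a closed set $J$ of size at most $\kappa$ whose ranks form an ordinal. The inclusion of $J$ is an embedding. By (1) there is another whose range misses $\dom q$. By (2) some automorphism moves $p$ to a condition with domain disjoint from $\dom q$, and this condition is compatible with $q$.

For (4), the forcing adds no bounded subsets of $\kappa$ and is $\kappa^+$-c.c. So every list in the extension has a list name $\dot A$ supported below some rank $\nu$. The coordinate $(\nu,\dot A,0)$ yields a counterexample, once its club is thinned to the strong limit cardinals.
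\end{proof}

When the indices of $T$ are ordinals below $\kappa$, we regard $T$ as a subset of $V_\kappa$. For $\alpha<\kappa$ we then write $T\cap V_\alpha$ for the structure with indices $I\cap\alpha$, the induced order, and names $\dot A_i\cap V_\alpha$.

We come to the central construction. It shows that a generic for $\KK_\alpha$ contains an initial segment of a generic for any template that reflects to $\alpha$. The coordinates are chosen in the ground model, against names, so the copy they select is automatically generic.

\begin{warmup}\label{thm:master}
Let $\alpha<\kappa$ be inaccessible with $2^\alpha=\alpha^+$, and let $\bar T$ be an $\alpha$-template with indices below $\alpha$. Let $\dot\RR$ be a $\KK_\alpha$-name for a poset with a dense ${\leq}\alpha$-closed subset. Suppose $\KK_\alpha*\dot\RR$ forces that $\kappa$ is inaccessible and that $\dot T$ is a $\kappa$-template, with indices below $\kappa$, such that $\dot T\cap V_\alpha=\bar T$.

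Then there is an embedding $e$ of $\bar T$ into $U_\alpha$ with the following property. For every generic $h\of\KK_\alpha$ there is in $V[h]$ a condition $(t,\dot m)\in\RR*\KK(\dot T)$ such that $t$ forces $\dot m\leq q$ for all $q\in\KK(\bar T)$ with $e(q)\in h$.
\end{warmup}

\begin{proof}
Let $\bar I$ and $I$ be the index sets of $\bar T$ and $T$, and let $\eta<\alpha^+$ be the height of $\bar T$. For $\nu<\eta$, let $J_\nu=\{i'\in I\mid i'\prec i\}$, where $i$ is any index of rank $\nu$ in $\bar T$. Let $J_\eta=I$. These sets are forced to be closed and increasing, and $J_\nu\cap\alpha=\bar I_{<\nu}$.

In $V[h]$, let $D$ consist of the pairs $(t,\dot m)$ such that $t$ lies in the given closed dense subset of $\RR$ and forces $\dot m\in D_\alpha$. By Lemma \ref{lem:basic}(2), $D$ is dense and ${\leq}\alpha$-closed, and the same holds of its restriction to each $\RR*\KK(J_\nu)$.

Working in $V$, we define $e\rest\bar I_{<\nu}$ and $\KK_\alpha$-names for a descending sequence of conditions $(t_\nu,\dot m_\nu)\in D$, for $\nu\leq\eta$. We maintain that $t_\nu$ forces
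$$\dom\dot m_\nu\of J_\nu,\qquad\text{and}\qquad \dot m_\nu\leq q\ \text{ whenever } q\in\KK(\bar I_{<\nu})\text{ and }e(q)\in h.$$
Begin with the trivial condition. At limit stages take a lower bound without enlarging the union of the domains. Both requirements persist, since the second is checked one coordinate at a time.

Suppose stage $\nu<\eta$ has been reached. At most $\alpha$ indices $i$ have rank $\nu$ in $\bar T$. For each of them, $\dot A_i$ is a list name over $\KK(J_\nu)$. Also $\RR$ adds no subsets of $\alpha$. So in $V[h]$ we can use closure to find $(t,\dot m)\leq(t_\nu,\dot m_\nu)$ in $D$, still supported in $J_\nu$, and sets $a_i\of\alpha$, such that for each such $i$
\begin{equation}\label{eq:decide}
t\Vdash\text{ there is }q\geq\dot m\text{ with }(q,\alpha,\check a_i)\in\dot A_i.
\end{equation}
Back in $V$, fix $\KK_\alpha$-names for these objects. By the $\alpha^+$-chain condition there is a closed set $J^*$ of at most $\alpha$ indices of $U_\alpha$ such that each $\dot a_i$ is equivalent to a $\KK(J^*)$-name. Use Lemma \ref{lem:univ}(1) to extend $e$ to rank $\nu$, with all the new values outside $J^*$. By Lemma \ref{lem:basic}(5), it is forced that
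\begin{equation}\label{eq:fresh}
X_{e(i)}\neq a_i.
\end{equation}

Let $t_{\nu+1}=t$. Obtain $\dot m_{\nu+1}$ from $\dot m$ by adding, at each $i$ of rank $\nu$ in $\bar T$, the value
$$\bigl(X_{e(i)},\ C_{e(i)}\cup\{\alpha,\alpha+1\}\bigr).$$
None of these indices lies in $J_\nu$, so nothing is overwritten. We check $(*)$. At the point $\alpha$ it follows from \eqref{eq:decide} and \eqref{eq:fresh}. Now let $\beta\in C_{e(i)}$ be inaccessible. Some condition in $h$ places $\beta$ in $C_{e(i)}$. Applying $(*)$ to that condition gives $(q,\beta,a)\in\dot A_i\cap V_\alpha$ with $e(q)\in h$ and $a\neq X_{e(i)}\cap\beta$. This $q$ is supported in $\bar I_{<\nu}$, so $\dot m_\nu\leq q$, as needed.

Thus $(t_{\nu+1},\dot m_{\nu+1})$ is a condition in $D$, and it meets both requirements. The condition at stage $\eta$ proves the theorem.
\end{proof}

\section{The Main Theorem}

Assume the \GCH\ and let $S$ be any class of Mahlo cardinals. Let $S^*$ consist of $S$ together with all the inaccessible cardinals that are not Mahlo. Let $\PP$ be the Easton support class iteration that forces at each stage $\kappa\in S^*$ with $\KK_\kappa$, as defined in $V[G_\kappa]$, and is trivial at all other stages.

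By Lemma \ref{lem:basic}, the iterand at $\kappa$ has size $\kappa^+$, is $\kappa^+$-c.c., and has a dense ${\leq}\mu$-closed subset containing the trivial condition for every $\mu<\kappa$. The standard theory of such iterations \cite{C} gives the first three facts below.
\begin{enumerate}
\item[(P1)] $\PP$ preserves the axioms of set theory, cofinalities and the \GCH.
\item[(P2)] If $\kappa$ is inaccessible, then $\PP_\kappa\of V_\kappa$ is a direct limit. If $\kappa$ is Mahlo, then $\PP_\kappa$ is $\kappa$-c.c.
\item[(P3)] The remainder after stage $\gamma$ is equivalent to the iteration defined in the same way from $S^*$ in $V[G_{\gamma+1}]$. It has a dense ${\leq}\mu$-closed subset for each $\mu$ below the next inaccessible above $\gamma$. In particular it adds no subsets of $V_\gamma$.
\item[(P4)] The trivial condition of the remainder decides every statement about elements of $V[G_{\gamma+1}]$ and ground model classes.
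\end{enumerate}
Fact (P4) holds because an Easton iteration of definable, weakly homogeneous posets is cone homogeneous \cite{DF}. Lemma \ref{lem:univ}(3) supplies the hypothesis.

\begin{theorem}\label{thm:general}
Let $G\of\PP$ be generic.
\begin{enumerate}
\item Every Mahlo cardinal of $V$ is Mahlo in $V[G]$.
\item In $V[G]$, a Mahlo cardinal $\kappa$ satisfies $\Diamond_\kappa(\REG)$ if and only if $\kappa\notin S$.
\item If $A$ is a class of $V$ and $\kappa$ is $(A,S)$-shrewd in $V$, then $\kappa$ is $A$-shrewd in $V[G]$.
\item If $S$ is nowhere subtle, then all subtle sets and all measurable cardinals are preserved.
\end{enumerate}
\end{theorem}

We first compress conditions and names at stage $\kappa$ into subsets of $V_\kappa$. In $V[G_\kappa]$, a \emph{package} at an inaccessible $\kappa$ is a triple $B=(T,p,\dot X)$ with these parts:
\begin{itemize}
\item $T$ is a $\kappa$-template with indices below $\kappa$, which is empty if $\kappa\notin S^*$;
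\item $p\in\KK(T)$;
\item $\dot X$ is a sequence name over $\KK(T)$.
\end{itemize}
We regard $B$ as a subset of $V_\kappa$, and we let $\dot X$ stand also for the union of the sequence it names.

Take any condition of the stage $\kappa$ forcing and any name for a set $X\of V_\kappa$. They have the form $e_0(p)$ and $e_0(\dot X)$ for some package and some embedding $e_0$. To see this, take a sequence name for $\langle X\cap V_\beta\mid\beta<\kappa\rangle$. Collect the relevant coordinates into a closed set of size at most $\kappa$ whose ranks form an ordinal, and reindex it by ordinals below $\kappa$.

\begin{lemma}\label{lem:reflect}
Let $\kappa$ be Mahlo, and suppose $r\in\PP_\kappa$ forces that $\dot B=(T,p,\dot X)$ is a package at $\kappa$. Fix names $\tau_\beta\in V_\kappa$ for $\dot B\cap V_\beta$, for $\beta<\kappa$. There is a club $C\of\kappa$ such that the following hold for each inaccessible $\alpha\in C$ with $\alpha\in S^*\Leftrightarrow\kappa\in S^*$.
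\begin{enumerate}
\item The condition $r$ lies in $\PP_\alpha$, and each $\tau_\beta$ for $\beta<\alpha$ is a $\PP_\alpha$-name. Moreover $r$ forces that $\bar B=B\cap V_\alpha=(\bar T,p,\dot Y)$ is a package at $\alpha$ and that $\langle V_\alpha,\in,\bar B\rangle\prec\langle V_\kappa,\in,B\rangle$.
\item There are a $\PP_\alpha$-name $\dot e$ for an embedding of $\bar T$ and a condition in $\PP_\kappa*\KK(T)$ below $(r,p)$, whose coordinate at $\alpha$ is $\dot e(p)$, forcing that the sequence named by $\dot e(\dot Y)$ consists of the first $\alpha$ terms of the sequence named by $\dot X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\kappa$-chain condition provides the names $\tau_\beta$. It also provides a ground model club of $\alpha$ at which elementarity is forced. Thin this club so that $r$ and the $\tau_\beta$ for $\beta<\alpha$ lie in $V_\alpha$. Being a package is first order over $V_\kappa$, apart from the well-foundedness of $\prec$, which passes to restrictions. This proves (1).

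If $\kappa\notin S^*$, the templates are empty and $r$ itself satisfies (2). Otherwise apply Theorem \ref{thm:master} in $V[G_\alpha]$, where $r\in G_\alpha$, taking $\RR$ to be the part of the iteration strictly between $\alpha$ and $\kappa$. Its hypotheses hold by (1) and (P3). We obtain $e$ and a name for $(t,\dot m)$, and we use the condition $(r,e(p),t,\dot m)$.

Let $h$ be the generic at stage $\alpha$. Since $e(p)\in h$, we have $m\leq p$. For each $\beta<\alpha$, the filter $h$ contains $e(q)$ for some $(q,\beta,x)\in\dot Y\of\dot X$. Then $m\leq q$, so both sequences have $\beta^{\text{th}}$ term $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Statement 1.} If $\kappa\notin S$ is Mahlo, then (P2) and (P3) suffice. Let $\kappa\in S$. By (P3), every club in $\kappa$ is added by $\PP_{\kappa+1}$. Represent a condition and a name for a club by $r$ and a package, and take $C$ from Lemma \ref{lem:reflect}. The least inaccessible limit point $\alpha$ of $C$ is not Mahlo, so $\alpha\in S^*$.

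The assertion that $p$ forces $\dot X$ to be unbounded is first order over $\langle V_\kappa,\in,B\rangle$. So $p$ forces in $\KK(\bar T)$ that $\dot Y$ is unbounded in $\alpha$. Transfer the condition of Lemma \ref{lem:reflect}(2) to $\PP_{\kappa+1}$ by $e_0$. It extends the given condition and forces the inaccessible $\alpha$ into the club.

\medskip\noindent\emph{Statement 2.} If $\kappa\in S$, then $\Diamond_\kappa(\REG)$ fails by Lemma \ref{lem:univ}(4) and (P3). Suppose $\kappa\notin S$ is Mahlo, so that every subset of $\kappa$ in $V[G]$ lies in $V[G_\kappa]$.

For $\alpha<\kappa$, let $\alpha^*$ be the next inaccessible above $\alpha$. It is not Mahlo, so it lies in $S^*$. Let $i_0$ be the index $(0,\dot A,0)$ of $U_{\alpha^*}$, where $\dot A$ names the list of empty sets. Put $A_\alpha=X_{i_0}\cap\alpha$, using the generic at stage $\alpha^*$.

Let $r\in\PP_\kappa$, let $\dot X$ name a subset of $\kappa$, and let $\dot C$ name a club. By (P2) there is an inaccessible $\alpha$ above the support of $r$ that is forced into $\dot C$ and for which $\dot X\cap\alpha$ has a $\PP_\alpha$-name. Extend $r$ at stage $\alpha^*$ by the condition $i_0\mapsto(\dot X\cap\alpha,\{\alpha+1\})$. This forces $\dot X\cap\alpha=A_\alpha$. So the list has no counterexample on the regulars.

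\medskip\noindent\emph{Statement 3.} Say that a package $B$ at $\kappa$ \emph{secures} $(\gamma,\varphi)$ if, for some embedding $e$ of its template, $e(p)$ forces over $V[G_\kappa]$ that the final model satisfies
$$\langle V_\gamma,\in,A\rangle\models\varphi(\kappa,e(\dot X)).$$
By (P3) this concerns only the set forcing $\PP_{\gamma+1}$. If it holds for one embedding, it holds for all. Indeed, by Lemma \ref{lem:univ}(2) any two embeddings differ by an automorphism. An automorphism changes neither the model $V[G_{\kappa+1}]$ nor the remainder of the iteration, which is defined in that model from $S^*$.

Suppose that a condition $u$ forces $\langle V_\gamma,\in,A\rangle\models\varphi(\kappa,X)$, where $X\of V_\kappa$. By (P3) and (P4), we may assume that $X$ has a $\PP_{\kappa+1}$-name and that $u\rest(\kappa+1)$ already forces this statement. Let $r=u\rest\kappa$. Represent $u(\kappa)$ and the name for $X$ by a package $\dot B$ and an embedding $e_0$. Take $\vec\tau$ and $C$ from Lemma \ref{lem:reflect}. For a large limit $\lambda$ of beth fixed points, the following are true in $\langle V_\lambda,\in,A,S\rangle$:
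\begin{itemize}
\item the beth fixed points are unbounded;
\item $\kappa$ is Mahlo, and $C$ is unbounded in $\kappa$;
\item $\kappa\in S$, or else $\kappa\notin S$, according to the case;
\item for some $\gamma>\kappa$, the condition $r$ forces in $\PP_\kappa$ that the union of the terms of $\vec\tau$ is a package securing $(\gamma,\varphi)$.
\end{itemize}
The parameters $r$, $\vec\tau$ and $C$ form a subset of $V_\kappa$. By $(A,S)$-shrewdness, the same statements hold in some $\langle V_\beta,\in,A,S\rangle$ with $\beta<\kappa$, of some $\alpha<\beta$ and the restricted parameters.

Since $\beta$ is a limit of beth fixed points, $V_\beta$ is correct about the initial segments of the iteration and about what they force concerning rank initial segments. So $\alpha$ is a Mahlo member of $C$, we have $\alpha\in S^*\Leftrightarrow\kappa\in S^*$, and $r$ forces that $\bar B$ secures $(\bar\gamma,\varphi)$ for a fixed $\bar\gamma\in(\alpha,\kappa)$.

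Transfer the condition of Lemma \ref{lem:reflect}(2) by $e_0$. It extends $u\rest(\kappa+1)$, so it is compatible with $u$. Its coordinate at $\alpha$ is $e(p)$, so it forces $\langle V_{\bar\gamma},\in,A\rangle\models\varphi(\alpha,e(\dot Y))$. It also forces $e(\dot Y)=X\cap V_\alpha$. By density, $\kappa$ is $A$-shrewd in $V[G]$.

\medskip\noindent\emph{Statement 4.} The non-Mahlo inaccessibles form a nowhere subtle class, by Observation \ref{obs:easy}. So $S^*$ is nowhere subtle too. Let $E$ be subtle in $\delta$. Then $\delta\notin S^*$, and we may shrink $E$ to a subtle set of inaccessibles disjoint from $S^*$. Every list or club on $\delta$ in $V[G]$ lies in $V[G_\delta]$, and every such club contains a ground model club.

Fix $r\in\PP_\delta$, a $\PP_\delta$-name for a list $\vec A$ on $E$, and a club $C\in V$. For $\alpha\in E$, stage $\alpha$ is trivial, so $A_\alpha$ is forced to lie in $V[G_\alpha]$. Choose $r_\alpha\leq r$ and a $\PP_\alpha$-name $\sigma_\alpha$ with $r_\alpha\Vdash A_\alpha=\sigma_\alpha$. Let $Y_\alpha\of V_\alpha$ consist of the pair $(0,r_\alpha\rest\alpha)$ and all tuples $(1,q,\xi,\varepsilon)$ such that $\xi<\alpha$ and $q\in\PP_\alpha$ forces the statement $\xi\in\sigma_\alpha$ to have truth value $\varepsilon$.

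Thin $C$ so that $r_\alpha\in\PP_\beta$ whenever $\alpha<\beta\in C$. By subtlety there are $\alpha<\beta$ in $E\cap C$ with $Y_\alpha=Y_\beta\cap V_\alpha$. Then $r_\alpha\rest\alpha=r_\beta\rest\beta$, so $r_\alpha\cup(r_\beta\rest[\beta,\delta))$ extends both conditions. For each $\xi<\alpha$, some $q\in G_\alpha$ decides whether $\xi\in\sigma_\alpha$, and the same $q$ makes the same decision for $\sigma_\beta$. So the common extension forces $A_\alpha=A_\beta\cap\alpha$. Thus $E$ stays subtle.

Finally, let $j:V\to M$ be the ultrapower by a normal measure on $\delta$. The set $S^*\cap\delta$ is not subtle, so it is not in the measure, and stage $\delta$ of $j(\PP_\delta)$ is trivial. The rest of $j(\PP_\delta)$ has a dense ${\leq}\delta$-closed subset in $M[G_\delta]$. That model is closed under $\delta$-sequences in $V[G_\delta]$, and it contains only $|j(\delta)|=\delta^+$ maximal antichains of this poset. We can therefore build a generic in $V[G_\delta]$ and lift $j$. The later forcing adds no subsets of $\delta$, so $\delta$ is measurable in $V[G]$.
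\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{thm:general} and (P1) show that (1) implies (3), and they give the final clause. Clearly (3) implies (2). Assume (2). By Observation \ref{obs:easy}, applied in the extension, $S$ is nowhere subtle there. Since subtle sets were preserved, $S$ is nowhere subtle in $V$.
\end{proof}

\section{Further Observations}

We begin with the answer for one cardinal.

\begin{corollary}\label{cor:single}
Assume the \GCH, let $A$ be any class, and let $\kappa$ be $A$-shrewd. The following are equivalent.
\begin{enumerate}
\item $\kappa$ is not subtle.
\item There is a cofinality preserving extension in which all subtle sets stay subtle, $\kappa$ is $A$-shrewd, and $\Diamond_\kappa(\REG)$ fails.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, apply the Main Theorem to the set given by Lemma \ref{lem:thin}. The converse is the Jensen--Kunen theorem.
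\end{proof}

Although subtlety is the only obstacle, the first instance of diamond always comes before the first subtle cardinal. It can come anywhere before it.

\begin{corollary}
If there is a subtle cardinal, then $\Diamond_\kappa(\REG)$ holds at some $\kappa$ below the least one. Under the \GCH, if $\lambda$ is Mahlo and no cardinal up to and including $\lambda$ is subtle, then $\lambda$ can be made the least cardinal satisfying $\Diamond_\lambda(\REG)$, with all subtle sets and measurable cardinals preserved.
\end{corollary}

\begin{proof}
The inaccessibles below a subtle cardinal form a subtle set, so Observation \ref{obs:easy} gives the first claim. For the second, apply the Main Theorem to the set of Mahlo cardinals below $\lambda$.
\end{proof}

The scheme ``$\Ord$ is essentially subtle'' of \cite{BL} concerns definable sequences of nonempty families $\mathcal E_\alpha\of P(\alpha)$. It says that for every such sequence, every definable club class contains $\alpha<\beta$ for which some $X\in\mathcal E_\beta$ has $X\cap\alpha\in\mathcal E_\alpha$. It is equivalent to the existence of a $C^{(n)}$-strongly unfoldable cardinal for each $n$ \cite{BL}, and it passes down to $L$ (see \cite{L2}).

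\begin{corollary}\label{cor:ord}
The scheme ``$\Ord$ is essentially subtle'' is equiconsistent with the same scheme together with the \GCH\ and the failure of $\Diamond_\kappa(\REG)$ at every regular uncountable $\kappa$.
\end{corollary}

\begin{proof}
Work over $L$, and apply Theorem \ref{thm:general} with $S$ the class of all Mahlo cardinals. Fix $n$. By the homogeneity of $\PP$, the class $A=(C^{(n)})^{L[G]}$ is definable in $L$ without parameters. For large $m$, a $C^{(m)}$-strongly unfoldable cardinal of $L$ is $(A,S)$-shrewd there. It is therefore $A$-shrewd in $L[G]$, and hence $C^{(n)}$-strongly unfoldable in $L[G]$.
\end{proof}

So the Jensen--Kunen argument depends on choosing one counterexample at each cardinal. Knowing only that the family of counterexamples reflects is not enough.

One might hope for a converse to their theorem for subsets of a fixed cardinal, that is, a model in which $\Diamond_\kappa(E)$ holds for a set $E$ of regular cardinals only when $E$ is subtle. At a subtle cardinal this never happens. This is why the Main Theorem speaks of the class of cardinals at which the principle fails.

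\begin{theorem}
Every subtle cardinal $\kappa$ has a non-subtle subset $E$, consisting of inaccessibles, for which $\Diamond_\kappa(E)$ holds.
\end{theorem}

\begin{proof}
By recursion, put an inaccessible $\alpha<\kappa$ into $E$ just in case $\langle A_\beta\mid\beta\in E\cap\alpha\rangle$ has a counterexample at $\alpha$. In that case let $(A_\alpha,C_\alpha)$ be one. As in Observation \ref{obs:easy}, the codes of these pairs show that $E$ is not subtle.

Suppose the resulting list had a counterexample $(X,C)$ at $\kappa$. Its restrictions would put every inaccessible limit point of $C$ into $E$. Those points form a subtle set, which is a contradiction.
\end{proof}

\end{document}
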